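\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Modular curves as canonical components]{Modular curves and expander families among canonical components of character varieties}
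\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

All hyperbolic 3-manifolds in this paper are complete, orientable and of finite volume. For such a manifold $M$, let $X(M)$ and $Y(M)$ be the $\SL_2(\C)$ and $\PSL_2(\C)$ character varieties of $\pi_1(M)$. We write $X_0(M)$ and $Y_0(M)$ for \emph{canonical components}, meaning irreducible components through a discrete faithful character. Our statements hold for every choice of these components.

If $M$ has one cusp then, by a theorem of Thurston, $X_0(M)$ and $Y_0(M)$ are curves. We use the same symbols for their smooth projective models. A model of genus at least two carries a hyperbolic metric. It therefore has a first nonzero Laplace eigenvalue $\lambda_1$ and an injectivity radius $\varrho$, which is half the length of a shortest closed geodesic.

Little is known about which Riemann surfaces arise in this way. Canonical components have been computed for double twist knots \cite{MPL} and for once-punctured torus bundles of tunnel number one \cite{BaP}. Their fields of definition are studied in \cite{LR}, and the zeta function in the case of the figure-eight knot in \cite{Ha}. Petersen and Reid \cite{PR} proved that the gonality stays bounded when one cusp of a fixed two-cusped manifold is filled. They deduced that in such a family $\varrho$ is bounded, and $\lambda_1\to0$ whenever the genus grows. For double twist knots they found that the gonality is unbounded, but $\lambda_1$ still tends to zero.

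A sequence of compact Riemann surfaces is an \emph{expander family} if the genera tend to infinity while $\lambda_1$ is bounded away from zero. Petersen and Reid asked whether the curves $X_0(M_j)$, or the curves $Y_0(M_j)$, of a sequence of one-cusped manifolds can form an expander family. They also asked whether these curves can have arbitrarily large injectivity radius. We answer both questions affirmatively, for both $X_0$ and $Y_0$.

The answers rest on the following theorem. Here $\cX_1(n)$ is the classical modular curve, the compactification of $\cY_1(n)=\Gamma_1(n)\backslash\HH$.

\begin{thm}\label{thm:modular}
For every $N\geq4$ there is a one-cusped hyperbolic 3-manifold $M_N$ such that $Y_0(M_N)$ is birational to $\cX_1(2N)$.
\end{thm}

The curves $\cX_1(n)$ with $n\le 8$ are all rational, so every $\cX_1(n)$ of even level is a canonical component. The manifolds are explicit (Definition~\ref{def:MN}).

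\begin{thm}\label{thm:radius}
For $N\geq80$, both $X_0(M_N)$ and $Y_0(M_N)$ satisfy
\[ \varrho\geq\frac{\sqrt3}{4}\log\frac{N}{8\pi^2}. \]
\end{thm}

The genus of $Y_0(M_N)$ has order $N^2$. Its injectivity radius thus grows like the logarithm of the genus, which is the largest order that the area allows.

\begin{thm}\label{thm:expander}
For $N\geq8$ we have $\lambda_1(Y_0(M_N))\geq 3/16$. There is also an absolute constant $c>0$ such that $\lambda_1(X_0(M_{2^k}))\geq c$ for all $k\geq4$. In particular, $\{Y_0(M_N)\}$ and $\{X_0(M_{2^k})\}$ are expander families.
\end{thm}

A curve of genus $g$ has gonality at most $(g+3)/2$. Up to a constant factor, canonical components attain this bound.

\begin{cor}\label{cor:gonality}
The gonalities of $Y_0(M_N)$ and of $X_0(M_{2^k})$ are bounded below by a fixed positive multiple of their genera.
\end{cor}

The manifold $M_N$ double covers an orbifold made from a stack of four-holed spheres, with a circle of cone angle $\pi$ between consecutive spheres. Crossing a circle bends a representation through the angle $\pi$. For a suitable pattern of circles, the traces then obey the autonomous form of the first discrete Painlev\'e equation. This is one of the integrable maps of Quispel, Roberts and Thompson \cite{QRT}, which are well known to act as translations on elliptic curves. The two ends of the stack force the translation to have order $N$, and this gives Theorem~\ref{thm:modular}.

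The curve $X_0(M_N)$ is obtained from $\cX_1(2N)$ by adjoining square roots of modular units. Theorem~\ref{thm:radius} then follows by the method Brooks \cite{Br} used to compare a cusped surface with its compactification. The first part of Theorem~\ref{thm:expander} follows from Selberg's theorem \cite{Se}.

The second part needs a further argument, because the square root of a modular unit need not be invariant under any congruence subgroup. In \S\ref{sec:roots} we prove a uniform spectral gap for the resulting covers. A small eigenvalue would give a sparse cocycle modulo $2$ whose class is killed by an Eisenstein element of the Hecke algebra. We rule this out using the Kim--Sarnak bound \cite{KS}. Two ideas in that section come from the theory of expander graphs: Kahale's estimate for small subgraphs \cite{Ka}, and the principle behind expander codes \cite{SS} that a sparse vector violates many parity checks. For sparse eigenfunctions on arithmetic graphs, see also \cite{KK}.

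\section{Modular Curves and Preliminary Lemmas}\label{sec:prelim}

\subsection{Preliminaries}\label{sec:tate}

For $b,c\in\C^*$, consider the cubic in Tate normal form
\[ E_{b,c}:\quad y^2+(1-c)xy-by=x^3-bx^2. \]
Its nonsingular points form a group whose identity $O$ is the point at infinity. The point $Q=(0,0)$ is nonsingular, and
\[ 2Q=(b,bc),\qquad -2Q=(b,0),\qquad 3Q=(c,b-c),\qquad -3Q=(c,c^2). \]
In particular $4Q\neq O$. The isomorphism class of the pair $(E_{b,c},Q)$ determines $(b,c)$. For $n\geq5$, the curve $\cY_1(n)$ is identified with the set of $(b,c)$ for which $E_{b,c}$ is smooth and $Q$ has order $n$ (see \cite{Ku}).

Up to isomorphism there are only two singular Weierstrass cubics, and each has finitely many points of order $n$. So there are only finitely many $(b,c)$ for which $E_{b,c}$ is singular and $Q$ has order $n$.

A \emph{modular unit} for a finite index subgroup $\Lambda\leq\SL_2(\Z)$ is a modular function for $\Lambda$ with no zeros or poles in $\HH$. For a surface of finite area, $\lambda_1$ denotes the bottom of the spectrum on functions of mean zero. Selberg \cite{Se} proved that $\lambda_1(\Lambda\backslash\HH)\geq3/16$ for every congruence subgroup $\Lambda$.

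\subsection{Key Lemmas}

The first lemma will turn trace identities into torsion points.

\begin{lemma}\label{lem:recurrence}
Let $N\geq4$. Let $\kappa$ and $w_0,\dots,w_N$ be complex numbers with $w_0=w_N=1$ and $w_j\notin\{0,1\}$ for $0<j<N$. Put $\xi=w_1$. Assume that $\xi\neq\kappa$ and that
\begin{equation}\label{eq:rec}
w_{j-1}+w_j+w_{j+1}=1+2\xi-\kappa+\frac{\kappa}{w_j}\qquad(0<j<N).
\end{equation}
Define
\begin{equation}\label{eq:bc}
b=\frac{\xi-\kappa}{(1-\xi)^2},\qquad c=\frac{\xi-\kappa}{1-\xi}.
\end{equation}
Then $Q$ has order exactly $2N$ on $E_{b,c}$, and $w_j=1-c/x(2jQ)$ for all $j$.
\end{lemma}

\begin{proof}
Inverting \eqref{eq:bc} gives
\begin{equation}\label{eq:xikappa}
\xi=1-\frac cb,\qquad \kappa=1-\frac cb-\frac{c^2}b,\qquad \alpha:=1+2\xi-\kappa=2-\frac cb+\frac{c^2}b.
\end{equation}
Let $f=1-c/x$. On the nonsingular locus, $f$ takes the value $1$ only at $O$, and it has a pole at $Q$.

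Let $R=(x,y)$ be a general point and write $-R=(x,\bar y)$. Then $y+\bar y=b-(1-c)x$ and $y\bar y=x^2(b-x)$. The addition law gives $x(R+Q)=by/x^2$ and $x(R-Q)=b\bar y/x^2$. Hence
\[ u:=f(R-Q)=1-\frac{cy}{b(b-x)},\qquad v:=f(R+Q)=1-\frac{c\bar y}{b(b-x)}. \]
Taking the sum and the product, we find
\[ \alpha-u-v=\frac{c^2}{b-x},\qquad uv-\kappa=\frac{c^2(b-x)}{b^2}. \]
So $(uv-\kappa)(\alpha-u-v)=c^4/b^2$.

This relation is symmetric in $u$ and $v$, and does not involve $R$. If we put $v=f(R)$ and regard it as a quadratic equation in $u$, then both $f(R-2Q)$ and $f(R+2Q)$ are roots. They are distinct functions of $R$ because $4Q\neq O$. The formula for the sum of the roots now gives
\[ f(R-2Q)+f(R)+f(R+2Q)=\alpha+\kappa/f(R). \]

We have $f(O)=w_0$ and $f(2Q)=w_1$. Since $w_j\neq0$, induction gives $f(2jQ)=w_j$ for $0\leq j\leq N$. Thus $2Q$ has order exactly $N$. Moreover $f$ is finite on $\langle2Q\rangle$, so $Q\notin\langle2Q\rangle$. Hence $Q$ has order $2N$.
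\end{proof}

The second lemma is a version of Brooks's comparison \cite{Br}. We prove it in a form that is uniform over all covers of $\cY_1(n)$.

\begin{lemma}\label{lem:compact}
Let $n\geq5$, let $\Lambda$ have finite index in $\Gamma_1(n)$, and let $\Sigma$ be the compactification of $\Sigma^\circ=\Lambda\backslash\HH$. Assume that $\Sigma$ has genus at least two.
\begin{enumerate}
\item $\lambda_1(\Sigma)\geq\lambda_1(\Sigma^\circ)$.
\item If $n>16\pi^2$, then $\varrho(\Sigma)\geq\frac{\sqrt3}{4}\log(n/16\pi^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the Schwarz lemma, the hyperbolic area forms satisfy $dA\leq dA^\circ$. The Dirichlet integral is conformally invariant. So for a smooth function $\phi$ on $\Sigma$,
\[ \lambda_1(\Sigma^\circ)\min_{a\in\R}\int(\phi-a)^2dA\ \leq\ \lambda_1(\Sigma^\circ)\min_{a\in\R}\int(\phi-a)^2dA^\circ\ \leq\ \int|\nabla\phi|^2dA. \]

(2) Every trace in $\Lambda$ is congruent to $2$ modulo $n$. Hence each closed geodesic of $\Sigma^\circ$ has length at least $2\cosh^{-1}(\frac{n-2}{2})\geq\log n$.

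Let $p,p'\in\Lambda$ be primitive parabolic elements with different fixed points. After inverting $p$ if necessary, conjugate them in $\SL_2(\R)$ to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right)$. Then $x=\tr(pp')-2$ is nonzero, so $|x|\geq n$. Consider the horoballs covering cusp neighborhoods of boundary length $\sqrt n$. The one for $p$ lies above height $1/\sqrt n$, and the one for $p'$ has Euclidean diameter $\sqrt n/|x|\leq1/\sqrt n$. So the open cusp neighborhoods of boundary length $\sqrt n$ are embedded and disjoint.

Inside each of these, replace the cusp neighborhood of boundary length $4\pi$ by a round disc of curvature $-3/4$ with the same boundary length. The boundary of this disc has geodesic curvature $1$, as the horocycle does. By rotational symmetry the result is a conformal metric $ds'$ on $\Sigma$. It is $C^1$ and piecewise smooth, with curvature at most $-3/4$.

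Write $ds'=e^\psi ds$, where $ds$ is the hyperbolic metric of $\Sigma$. Then $\operatorname{div}\nabla\psi\geq\frac34e^{2\psi}-1$ in the weak sense. As in Ahlfors's lemma, the maximum principle gives $ds\geq\frac{\sqrt3}2ds'$.

An essential loop in $\Sigma$ that misses the inserted discs represents a hyperbolic element of $\Lambda$, so its $ds'$-length is at least $\log n$. An essential loop that meets an inserted disc must leave the larger cusp neighborhood, so its $ds'$-length is at least $2\log(\sqrt n/4\pi)$. In both cases its $ds$-length is at least $\frac{\sqrt3}2\log(n/16\pi^2)$.
\end{proof}

\section{The Manifolds $M_N$}\label{sec:manifolds}

\subsection{Construction}

Let $S$ be the compact four-holed sphere. A \emph{slope} is an isotopy class of essential non-peripheral simple closed curves in $S$. Slopes are indexed by $\Q\cup\{\infty\}$, and two slopes are \emph{adjacent} if they have geometric intersection number two.

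Given adjacent slopes $s$ and $s'$, we can generate $\pi_1(S)$ by boundary loops $a_1,\dots,a_4$ with $a_1a_2a_3a_4=1$, so that $a_1a_2$ has slope $s$ and $a_2a_3$ has slope $s'$. The two slopes adjacent to both are then represented by $a_1a_3$ and $a_2a_4$. Let $\iota(s,s')$ be the reflection of $S$ in a curve of slope $s$ that acts by
\[ a_1\leftrightarrow a_4^{-1},\qquad a_2\leftrightarrow a_3^{-1}. \]
It fixes the slopes $s$ and $s'$ and no others. It exchanges the two boundary circles on each side of $s'$.

Let $s_j$ be $\infty$, $0$ or $1$ according as $j\equiv0$, $1$ or $2\pmod3$. These three slopes are pairwise adjacent, and they split the boundary circles into pairs in the three possible ways.

\begin{definition}\label{def:MN}
Let $N\geq4$. Put $\iota_+=\iota(s_{N-1},s_N)$. Put $\iota_-=\iota(s_1,s_0)$ if $3\nmid N$, and $\iota_-=\iota(s_0,s_1)$ if $3\mid N$. The orbifold $O_N$ is obtained from $S\times[1,N-1]$ by folding $S\times\{1\}$ by $\iota_-$ and folding $S\times\{N-1\}$ by $\iota_+$. Its singular locus consists of circles $\gamma_1,\dots,\gamma_{N-1}$, each of cone angle $\pi$. The circles $\gamma_1$ and $\gamma_{N-1}$ are the two fold lines. For $2\leq j\leq N-2$, the circle $\gamma_j$ is a curve of slope $s_j$ in $S\times\{j\}$.

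The manifold $M_N$ is the double cover of $O_N$ given by the homomorphism to $\Z/2\Z$ that is nontrivial on each boundary loop of $S$ and on a meridian of each $\gamma_j$.
\end{definition}

We check that this makes sense. Let $\Pi_N=\pi_1^{\rm orb}(O_N)$. The surfaces $S_j=S\times\{j+\frac12\}$, for $1\leq j\leq N-2$, cut $O_N$ into \emph{blocks}. The $j$th block contains $\gamma_j$. Let $h_j$ be a meridian of $\gamma_j$, so that $h_j^2=1$ and $h_j$ commutes with $\gamma_j$. Choose generators of $\pi_1(S)$ with $\gamma_j=a_1a_2$.

An \emph{end block}, with $j=1$ or $N-1$, is double covered by $S\times I$. Its group is $\pi_1(S)\rtimes\langle h_j\rangle$, and in the generators used to define the reflection,
\begin{equation}\label{eq:end}
a_3=h_ja_2^{-1}h_j,\qquad a_4=h_ja_1^{-1}h_j.
\end{equation}

A \emph{middle block} consists of two thickened pairs of pants, attached along longitudinal annuli to a solid torus with singular core. Its group is $\pi_1(S)*_{\langle\gamma_j\rangle}(\langle\gamma_j\rangle\times\langle h_j\rangle)$. If $a_1,\dots,a_4$ are the generators on $S_{j-1}$, the corresponding generators on $S_j$ are
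\begin{equation}\label{eq:middle}
a_1,\quad a_2,\quad h_ja_3h_j,\quad h_ja_4h_j.
\end{equation}
A middle block is double covered by a solid torus with four thickened pairs of pants attached.

In each block the surface groups inject. So $\Pi_N$ is the iterated amalgam of the block groups along the groups $\pi_1(S_j)$. The homomorphism in Definition~\ref{def:MN} is defined on each block group, and these definitions agree on the $S_j$. It is nontrivial on every $h_j$, so $M_N$ is a compact orientable manifold.

By the choice of $\iota_-$, the two folds permute the boundary circles of $S$ by different double transpositions. Together these act transitively. Hence the four annuli of $\partial S\times[1,N-1]$ join up to form a single torus. The boundary loops of $S$ are all parallel on this torus to one curve $\mu$. Since $\mu$ does not lift to $M_N$, the boundary of $M_N$ is also a single torus.

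\subsection{Hyperbolicity}

Let $\widetilde M$ be the universal cover of $M_N$, and so of $O_N$. Call the lifts of the $S_j$ \emph{walls} and the lifts of the blocks \emph{chambers}. They are the edges and vertices of the Bass--Serre tree $\mathcal T$ of the amalgam.

An end chamber is the product of a wall with an interval. A middle chamber is a union of \emph{pages}, which cover the thickened pairs of pants, and \emph{bindings}, which cover the solid torus. The pages and bindings are arranged in a tree, with four pages around each binding. A wall of such a chamber is made of sides of pages, joined by strips. Each strip runs along a binding between two consecutive pages.

\begin{lemma}\label{lem:walls}
Suppose that $g\in\Pi_N\setminus\{1\}$ preserves two distinct walls $W,W'$ of a middle chamber over the $j$th block. Regard $g$ as an element of the stabilizer $\pi_1(S)$ of $W$. Then $g$ can be freely homotoped off $s_j$. If $g$ preserves a boundary line of $W$, then it also preserves a boundary line of $W'$ lying in the same component of $\partial\widetilde M$.
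\end{lemma}

\begin{proof}
The pages and bindings met by a wall form a subtree, which contains every binding attached to one of its pages. Suppose that the subtrees of $W$ and $W'$ were disjoint. Then $g$ would fix the shortest path between them, and so would preserve two bindings attached to one page. This is impossible, since no nontrivial element of a pants group preserves two boundary lines of the universal cover.

So the two subtrees meet in a subtree. Two pages on one binding are joined by at most one strip, and hence cannot both be met by both walls. The intersection therefore contains at most one page. It follows that $g$ preserves a page or a binding met by both walls, and so can be homotoped off $s_j$.

Now suppose that $g$ preserves a boundary line of $W$. Then $g$ is peripheral in $\pi_1(S)$, so it preserves no binding met by $W$. It therefore preserves only one page met by $W$, namely the one containing that line. By the previous paragraph, the other side of this page lies in $W'$. The product structure of the page gives the required line.
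\end{proof}

\begin{prop}\label{prop:hyp}
The interior of $M_N$ is a one-cusped hyperbolic 3-manifold. Its holonomy extends to a discrete faithful representation $\rho_0:\Pi_N\to\PSL_2(\C)$, and each $\rho_0(\gamma_j)$ is loxodromic.
\end{prop}

\begin{proof}
Walls and chambers are contractible. So $M_N$ is aspherical and, by the Poincar\'e conjecture, irreducible. Its fundamental group contains a nonabelian free group. By Thurston's hyperbolization theorem \cite{Th}, it is enough to show that every subgroup $J\cong\Z^2$ of $\Pi_N$ preserves a component of $\partial\widetilde M$.

An end block group is virtually free. A middle block group is virtually the fundamental group of four hyperbolic pairs of pants glued along one boundary geodesic, which is a compact locally CAT$(-1)$ space. Neither contains $\Z^2$. Hence $J$ fixes no vertex of $\mathcal T$, and so it acts by translations on a line $\mathcal L\subset\mathcal T$. Choose $g\in J\setminus\{1\}$ fixing $\mathcal L$ pointwise.

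No two end chambers are adjacent, because $N\geq4$. So $\mathcal L$ contains two middle chambers that are either adjacent or separated by one end chamber. Apply Lemma~\ref{lem:walls} to both. In the first case, $g$ can be homotoped off $s_j$ and also off $s_{j+1}$, for some $j$. In the second case the same holds for the pair $s_2,\iota_-(s_2)$ or for the pair $s_{N-2},\iota_+(s_{N-2})$. Each of these is a pair of distinct slopes, and two distinct slopes fill $S$. So $g$ is peripheral in some wall of $\mathcal L$.

A peripheral element preserves exactly one boundary line of a wall. Use Lemma~\ref{lem:walls} in the middle chambers and the product structure in the end chambers. We find that $g$ preserves exactly one boundary line in every wall of $\mathcal L$, and that all these lines lie in one component of $\partial\widetilde M$. The group $J$ commutes with $g$ and preserves $\mathcal L$, so it preserves this component. Thus $M_N$ is hyperbolic.

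By Mostow--Prasad rigidity, the conjugation action of $\Pi_N$ on $\pi_1(M_N)$ extends the holonomy to a homomorphism $\rho_0:\Pi_N\to\mathrm{Isom}(\HH^3)$ with discrete image. The element $\rho_0(\mu)$ centralizes a rank two parabolic group, so it preserves orientation. Hence the image lies in $\PSL_2(\C)$. The kernel is a finite normal subgroup. It therefore lies in a free edge group of the amalgam, and is trivial. Finally, $\rho_0(\gamma_j)$ has infinite order and commutes with the involution $\rho_0(h_j)$, so it is loxodromic.
\end{proof}

\section{The Character Varieties}\label{sec:characters}

\subsection{Bending Relations}

Call a representation $\pi_1(S)\to\SL_2(\C)$ \emph{balanced} if the four boundary loops have a common trace $t\neq0$. For a balanced representation put
\[ \kappa=\frac{t^2}{4},\qquad w(s)=\frac{\tr(s)+2}{4}, \]
where $\tr(s)$ is the trace of a curve of slope $s$.

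Write $A_i$ for the image of $a_i$. Suppose that $C=A_1A_2$ represents $s$ and that $w(s)\neq0,1$. The centralizer of $C$ in $\PSL_2(\C)$ is then a torus. Its only involution is the half-turn about the axis of $C$, which lifts to
\begin{equation}\label{eq:H}
H=\frac{C-C^{-1}}{4\sqrt{w(s)(1-w(s))}}\in\SL_2(\C).
\end{equation}
\emph{Bending along $s$} replaces $A_3$ and $A_4$ by their conjugates under $H$. The result is balanced, and its conjugacy class does not depend on the choice of generators.

\begin{lemma}\label{lem:bend}
Let $w'$ be the function associated with the representation bent along $s$. Then $w'(s)=w(s)$, and for every slope $s'$ adjacent to $s$,
\[ w(s')+w'(s')=1+\frac{\kappa}{w(s)}. \]
\end{lemma}

\begin{proof}
The first assertion is clear. Choose generators so that $a_2a_3$ represents $s'$, and a basis in which $C$ is diagonal. Then $B=\frac12(A_3+HA_3H^{-1})$ is the diagonal part of $A_3$. It is the unique diagonal matrix with $\tr B=t$ and $\tr(CB)=\tr(CA_3)=\tr(A_4^{-1})=t$. So $B=t(1+C^{-1})/(\tr C+2)$. Since $A_2C^{-1}=A_1^{-1}$,
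\[ \tr(A_2A_3)+\tr(A_2HA_3H^{-1})=2\tr(A_2B)=\frac{4t^2}{\tr C+2}=\frac{4\kappa}{w(s)}.\qedhere \]
\end{proof}

Call $\rho:\Pi_N\to\PSL_2(\C)$ \emph{admissible} if the following conditions hold:
\begin{itemize}
\item $\tr^2\rho(\mu)\neq0$;
\item $\rho(h_j)\neq1$ and $\tr^2\rho(\gamma_j)\neq0,4$ for all $j$;
\item $\tr[\rho(a_1),\rho(a_2)]\neq2$ for the generators $a_1,a_2$ of the first block.
\end{itemize}
These conditions define a Zariski open set of characters. The representation $\rho_0$ satisfies the first two by Proposition~\ref{prop:hyp}. It satisfies the third because $\rho_0(a_1)$ and $\rho_0(a_2)$ generate a free group of rank two.

\begin{prop}\label{prop:traces}
An admissible representation $\rho$ determines numbers $\kappa$ and $w_0,\dots,w_N$ satisfying the hypotheses of Lemma~\ref{lem:recurrence}. The numbers $\kappa$ and $\xi=w_1$ are regular functions on the set of admissible characters, and they determine $\rho$ up to conjugacy.
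\end{prop}

\begin{proof}
In the first block, $a_1$ and $a_2$ are conjugate to $\mu^{\pm1}$ in $\Pi_N$. So $\rho(a_1)$ and $\rho(a_2)$ have lifts $A_1,A_2$ with a common trace $t\neq0$. Each $\rho(h_j)$ is the half-turn about the axis of $\rho(\gamma_j)$. By \eqref{eq:end}, bending the balanced quadruple $(A_1,A_2,A_2^{-1},A_1^{-1})$ along $a_1a_2$ gives a balanced lift of $\rho$ on $S_1$. By \eqref{eq:middle}, further bending along $s_2,\dots,s_{N-2}$ gives balanced lifts on all the $S_j$. For $1\leq j\leq N-2$, let
\[ p_j=\big(w(s_j),\,w(s_{j+1}),\,w(s_{j+2})\big),\quad\text{computed on }S_j. \]
Since $s_{j+2}=s_{j-1}$, Lemma~\ref{lem:bend} gives $p_j=\Phi(p_{j-1})$ for $2\leq j\leq N-2$, where
\[ \Phi(x,y,z)=\Big(y,\ 1+\frac\kappa y-z,\ 1+\frac\kappa y-x\Big). \]

Next consider either end block, with fold $\iota(s,s')$. By \eqref{eq:end}, the balanced lift on its boundary surface is obtained by bending a quadruple $(B_1,B_2,B_2^{-1},B_1^{-1})$ along $s$. Let $s''$ be adjacent to both $s$ and $s'$, and put $v=w(s)$. Before bending, $\tr(s')=2$ and $\tr(s'')=\tr(B_1B_2^{-1})=t^2-\tr(s)$. That is, $w(s')=1$ and $w(s'')=1+\kappa-v$. By Lemma~\ref{lem:bend}, after bending we have
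\begin{equation}\label{eq:cap}
w(s)\,w(s')=\kappa,\qquad w(s'')=w(s)+w(s')-\kappa.
\end{equation}

These relations are symmetric in $s$ and $s'$. Let $\xi$ be the value of $w(s_1)$ on $S_1$. For either choice of $\iota_-$ we obtain
\[ p_1=(\xi,\ \xi+\kappa/\xi-\kappa,\ \kappa/\xi)=\Phi(p_0),\qquad\text{where } p_0:=(1,\ \xi,\ 1+\kappa-\xi). \]
At the other end, \eqref{eq:cap} says that $p_{N-2}=(x,y,z)$ has $yz=\kappa$. So the second coordinate of $p_{N-1}:=\Phi(p_{N-2})$ is $1$.

Write $p_j=(w_j,w_{j+1},z_j)$ for $0\leq j\leq N-1$. We have shown that $w_0=w_N=1$. The map $\Phi$ preserves the quantity $x+y-z$, whose value at $p_0$ is $2\xi-\kappa$. Hence
\[ w_{j+1}=1+\frac{\kappa}{w_j}-z_{j-1}=1+\frac\kappa{w_j}-(w_{j-1}+w_j-2\xi+\kappa), \]
which is \eqref{eq:rec}.

Let $v_j$ be the value of $w$ on $\gamma_j$. Then
\begin{equation}\label{eq:vj}
v_j=w_j,\quad\text{except that }v_1=\kappa/\xi\text{ when }3\mid N.
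\end{equation}
Admissibility gives $\kappa\neq0$ and $v_j\neq0,1$. It also gives $v_1\neq\kappa$, because
\[ \tr[A_1,A_2]-2=16(v_1-1)(v_1-\kappa). \]
In either case of \eqref{eq:vj} it follows that $\xi\neq0,1,\kappa$. So the hypotheses of Lemma~\ref{lem:recurrence} hold.

The functions $\tr^2A_1=4\kappa$ and $\tr A_1\tr A_2\tr(A_1A_2)=4\kappa(4v_1-2)$ do not depend on the lifts, and are regular on the $\PSL_2(\C)$ character variety. So $\kappa$ and $\xi$ are regular on the admissible characters. They determine the irreducible pair $(\rho(a_1),\rho(a_2))$ up to conjugacy. This pair determines $\rho(h_1)$ by \eqref{eq:H}, hence $\rho$ on $S_1$, hence $\rho(h_2)$, and so on. Since $a_1$, $a_2$ and the $h_j$ generate $\Pi_N$, it determines $\rho$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:modular}}

\begin{proof}
By Thurston's Dehn filling theorem, in its version for orbifolds \cite[Appendix B]{BoP}, the character of $\rho_0$ lies on an irreducible component $Y'$ of positive dimension of the $\PSL_2(\C)$ character variety of $\Pi_N$. Its restriction to $\pi_1(M_N)$ is a smooth point of $Y(M_N)$, lying on the curve $Y_0(M_N)$. So restriction maps $Y'$ to $Y_0(M_N)$.

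Suppose that two representations agree on a normal subgroup, and that the image of this subgroup has trivial centralizer. Then the two representations are equal. A general point of $Y'$ restricts to an irreducible representation of $\pi_1(M_N)$ with trivial centralizer, as $\rho_0$ does. Hence $Y'\to Y_0(M_N)$ is generically injective. It follows that $Y'$ is a curve birational to $Y_0(M_N)$.

By Proposition~\ref{prop:traces} and Lemma~\ref{lem:recurrence}, formula \eqref{eq:bc} defines an injective regular map from a dense open subset of $Y'$ to the set of $(b,c)$ for which $Q$ has order $2N$. By \S\ref{sec:tate}, all but finitely many points of this set lie on the irreducible curve $\cY_1(2N)$. So $Y'$ is birational to $\cX_1(2N)$.
\end{proof}

\subsection{The $\SL_2(\C)$ Component}

From now on we regard $\kappa$, $\xi$, $w_j$ and $v_j$ as functions on $\cX_1(2N)$.

\begin{prop}\label{prop:SL2}
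The functions $\kappa$ and $v_j(1-v_j)$, for $0<j<N$, are modular units for $\Gamma_1(2N)$. The curve $X_0(M_N)$ is birational to $\Lambda\backslash\HH$ for some subgroup $\Lambda\leq\Gamma_1(2N)$. This subgroup contains every element of $\Gamma_1(2N)$ that fixes the holomorphic square roots on $\HH$ of all these units.
\end{prop}

\begin{proof}
On $\cY_1(2N)$ the point $Q$ has even order at least $8$. So for $0<j<N$ the point $2jQ$ is different from $O$, $\pm Q$ and $\pm3Q$. Hence $x(2jQ)\neq\infty,0,c$, and both $w_j$ and $1-w_j$ are units. By \eqref{eq:xikappa}, $\kappa$ vanishes only if $3Q=-3Q$, so $\kappa$ is a unit. So is $\xi-\kappa=c^2/b$. The first assertion now follows from \eqref{eq:vj}.

Let $L$ be the field obtained from $\C(\cX_1(2N))$ by adjoining the square roots of $\kappa$ and of the $v_j(1-v_j)$. In the proof of Proposition~\ref{prop:traces}, take $\rho$ to be generic. The traces of $A_1$, $A_2$ and $A_1A_2$ lie in $L$. So the $L$-span of $1,A_1,A_2,A_1A_2$ is an algebra on which the trace takes values in $L$. By \eqref{eq:H} and induction on $j$, this algebra contains a lift of every $\rho(h_j)$. Hence it contains a lift of every element of $\rho(\Pi_N)$.

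Thus $\tr^2\rho(g)$ is a square in $L$ for all $g\in\Pi_N$. The function field of $X_0(M_N)$ is generated by traces, so it lies between $\C(\cX_1(2N))$ and $L$. Galois theory gives the subgroup $\Lambda$.
\end{proof}

\section{Square Roots of Modular Units}\label{sec:roots}

In this section $n\geq32$ is a power of $2$, and $m=2n^2$. All implied constants are absolute. In particular they do not depend on $n$.

\subsection{Klein Forms and Hecke Operators}

Let $G=\SL_2(\R)$. We identify $\Omega=\Gamma_1(m)\backslash G$ with the space of pairs $(L,p)$ modulo positive real scaling, where $L\subset\C$ is a lattice and $p\in\C/L$ has order $m$. The point $\tau\in\HH$ corresponds to $(\Z\tau+\Z,1/m)$.

Put $z(L,p)=(L,3p)$. For a function $\phi$ on $\Omega$ define
\[ Z\phi=\phi\circ z,\qquad (T\phi)(L,p)=\sum_{[L':L]=3}\phi(L',p),\qquad D=T+Z+1. \]
These operators commute with each other and with $G$, and $T^*=Z^{-1}T$. We also apply them to functions with values in $\F_2$, and to functions with values in $\C^*$. In the last case sums are replaced by products.

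Let $\mathfrak k(x,L)$ be the Klein form \cite[Chapter 2]{KL}. It is odd in $x$, homogeneous of degree one in $(x,L)$, and nonzero for $x\notin L$. For $x\in\frac1nL$ it depends only on $x$ modulo $2nL$. It satisfies
\begin{equation}\label{eq:wp}
\wp(x)-\wp(y)=-\frac{\mathfrak k(x+y)\,\mathfrak k(x-y)}{\mathfrak k(x)^2\,\mathfrak k(y)^2},\qquad \wp'(x)=-\frac{\mathfrak k(2x)}{\mathfrak k(x)^4}.
\end{equation}

For an integer $a$ not divisible by $n$, put $k_a(L,p)=\mathfrak k(2nap,L)$. Up to a constant sign, $k_a$ depends only on $\pm a$ modulo $n$. Each ratio $k_a/k_{a'}$ is a modular unit for $\Gamma_1(m)$. As a function of $\tau$ it is a constant multiple of $\theta_a/\theta_{a'}$, where
\[ \theta_a(\tau)=\prod_{j\geq1}(1-\zeta^aq^j)(1-\zeta^{-a}q^j),\qquad \zeta=e^{2\pi i/n},\quad q=e^{2\pi i\tau}. \]

Multiplying out the products gives
\[ \theta_{3a}(3\tau)\prod_{j=0}^{2}\theta_a\Big(\frac{\tau+j}3\Big)=\theta_{3a}(\tau)\,\theta_a(\tau)^3. \]
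The four factors on the left correspond to the four lattices $L'$ in the definition of $T$. Also $Zk_a=k_{3a}$. Hence, up to a constant factor,
\begin{equation}\label{eq:eis}
D(k_a/k_1)=(k_{3a}/k_3)^2(k_a/k_1)^4.
\end{equation}

Let $\cA=\{a\in\Z/n\Z: 8\nmid a\}/\pm1$. Let $V$ be the $\F_2$-vector space of subsets of $\cA$ of even cardinality. For $e\in V$ put
\[ u_e=\prod_{a\in e}k_a/k_1. \]
Let $Z$ act on $V$ through multiplication by $3$. Modulo squares of modular units for $\Gamma_1(m)$, which include the nonzero constants, we have
\[ u_{e+e'}\equiv u_eu_{e'},\qquad Zu_e\equiv u_{Ze},\qquad Du_e\equiv1. \]
The last relation comes from \eqref{eq:eis}. The rest of this section proves the following theorem.

\begin{thm}\label{thm:gap}
Let $\Lambda_n\leq\Gamma_1(m)$ be the subgroup that fixes $\sqrt{u_e}$ for all $e\in V$. Then $\lambda_1(\Lambda_n\backslash\HH)$ is bounded below by a positive constant independent of $n$.
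\end{thm}

\subsection{Weights}

Let $\Lambda$ be a congruence subgroup, and give $\Lambda\backslash G$ its invariant probability measure. The group $G$ acts on functions by $(g\phi)(x)=\phi(xg)$. All sets and functions below are measurable. We write $|W|$ for the measure of a set $W$. For an $\F_2$-valued function $f$ we write $|f|=|\supp f|$.

Let $\cS\subset G$ be the set of elements that move $i\in\HH$ a distance exactly one. Let $\cM$ be the operator of averaging over $\cS$ with respect to its bi-$\mathrm{SO}(2)$-invariant probability measure. Thus $\cM$ projects to functions on $\Lambda\backslash\HH$ and then averages over circles of radius one. By Selberg's theorem there is an absolute constant $\sigma<1$ such that $\cM$ has norm at most $\sigma$ on functions of mean zero.

It follows that for $\F_2$-valued $f$, the average of $|gf+f|$ over $\cS$ is at least $2(1-\sigma)|f|(1-|f|)$. Hence
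\begin{equation}\label{eq:poincare}
\min(|f|,|f+1|)=O\Big(\sup_{g\in\cS}|gf+f|\Big).
\end{equation}

\begin{definition}
Let $u$ be a modular unit for $\Lambda$, and fix a holomorphic square root $\sqrt u$ on $\HH$. A \emph{root} of $u$ is a measurable function $r$ on $\Lambda\backslash G$ with $r^2=u$. On $G$ we can write $r=(-1)^\psi\sqrt u$ with $\psi:G\to\F_2$. The functions $c_g=g\psi+\psi$ descend to $\Lambda\backslash G$, and form the \emph{cocycle} of $r$. The \emph{weight} of $u$ is
\[ \|u\|_\Lambda=\inf_r\ \sup_{g\in\cS}|c_g|. \]
We omit the subscript when $\Lambda=\Gamma_1(m)$.
\end{definition}

We have $c_{gg'}=c_g+gc_{g'}$. Multiplying $r$ by $(-1)^h$ adds $gh+h$ to $c_g$. The cocycle of a product of roots is the sum of their cocycles. On $\Omega$, the roots $Tr$ and $Zr$ have cocycles $Tc_g$ and $Zc_g$.

Consequently $\|uu'\|_\Lambda\leq\|u\|_\Lambda+\|u'\|_\Lambda$, and the weight depends only on $u$ modulo squares. It does not increase on passing to a subgroup of $\Lambda$. It is unchanged when $u$ and $\Lambda$ are both transported by an element of $\GL_2^+(\Q)$. In particular $\|Zu\|=\|u\|$.

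\begin{lemma}\label{lem:weight}
Suppose that the stabilizer $\Lambda'$ of $\sqrt u$ has index two in $\Lambda$. Let $\lambda$ be the bottom of the spectrum on those functions on $\Lambda'\backslash\HH$ that are odd under the deck involution. Then $\|u\|_\Lambda>0$ and $\|u\|_\Lambda=O(\lambda)$.
\end{lemma}

\begin{proof}
Roots of $u$ correspond to odd functions $\chi=(-1)^\psi$ on $\Lambda'\backslash G$, and $\|g\chi-\chi\|_2^2=4|c_g|$. An odd function has mean zero, and every connected hyperbolic surface of finite area has $\lambda_1>0$. So the weight is positive.

Let $\phi$ be a real odd function on $\Lambda'\backslash\HH$ with $\|\phi\|_2=1$ and $\|\nabla\phi\|_2=\delta$. Integrating along geodesics gives $\|g\phi-\phi\|_2\leq\delta$ for $g\in\cS$. The absolute value of $\phi$ satisfies the same inequality, and it descends to $\Lambda\backslash G$. By the bound on $\cM$ it is within $O(\delta)$ of its mean in $L^2$, and hence within $O(\delta)$ of the constant $1$.

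Let $\chi$ be the sign of $\phi$, extended over the zero set as an odd function with values $\pm1$. Then $\|\chi-\phi\|_2=O(\delta)$. So $\|g\chi-\chi\|_2^2=O(\delta^2)$ for all $g\in\cS$. Now let $\delta^2$ tend to $\lambda$.
\end{proof}

We must therefore bound $\|u_e\|$ from below for all $e\neq0$. We begin with the elements fixed by $Z$.

\begin{lemma}\label{lem:invariant}
There is an absolute constant $\eps_1>0$ such that $\|u_e\|\geq\eps_1$ whenever $e\in V$ is nonzero and $Ze=e$.
\end{lemma}

\begin{proof}
The residues $3$ and $-1$ generate the units modulo any power of $2$. So the orbits of $Z$ on $\cA$ are the sets $\cA_0,\cA_1,\cA_2$, where $\cA_i$ consists of the classes with $2$-adic valuation $i$. Thus $e=\bigcup_{i\in I}\cA_i$ for a nonempty set $I\subset\{0,1,2\}$. We have
\[ \prod_{a\in\cA_i}\theta_a=\prod_{j\geq1}\big(1+q^{jn/2^{i+1}}\big),\qquad \#\cA_i=n/2^{i+2}. \]

The Weber function $\mathfrak f(\tau)=\eta(2\tau)/\eta(\tau)=q^{1/24}\prod_{j\geq1}(1+q^j)$ is invariant under $\Gamma(48)$. The Siegel function $\mathfrak g=q^{1/12}\theta_1$ is invariant under $\Gamma(12n^2)$ \cite[Chapter 2]{KL}. Up to a constant factor,
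\[ u_e(\tau)=\cE(n\tau/8)\,\mathfrak g(\tau)^{-\#e},\qquad\text{where }\ \cE(\tau)=\prod_{i\in I}\mathfrak f(2^{2-i}\tau). \]
Here $\cE$ is one of seven fixed modular units for $\Gamma(192)$. Since $\#e$ is even, the properties of weights give $\|\cE\|_{\Gamma(l)}\leq\|u_e\|$ when $l$ is a sufficiently high power of $6$.

Suppose that $\|u_e\|<\eps$, with $\eps$ small. Choose a root $r$ of $\cE$ on $\Gamma(l)\backslash G$ whose cocycle satisfies $|c_g|<\eps$ for $g\in\cS$. For $\gamma\in\Gamma(192)/\Gamma(l)$, write $r(\gamma x)=(-1)^{f_\gamma(x)}r(x)$. Then $|gf_\gamma+f_\gamma|\leq2\eps$ for $g\in\cS$. By \eqref{eq:poincare}, $f_\gamma$ equals a constant $\beta(\gamma)\in\F_2$ outside a set of measure $O(\eps)$.

Since $\eps$ is small, $\beta$ is a homomorphism. Every element of $\Gamma(384)/\Gamma(l)$ is a square in $\Gamma(192)/\Gamma(l)$, so $\beta$ vanishes on $\Gamma(384)/\Gamma(l)$. On each orbit of this subgroup, replace $r$ by the more frequent of its two possible values, breaking ties measurably. This changes $r$ on a set of measure $O(\eps)$ and gives a root on $\Gamma(384)\backslash G$. Hence $\|\cE\|_{\Gamma(384)}=O(\eps)$.

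It remains to show that the fixed number $\|\cE\|_{\Gamma(384)}$ is positive. By Lemma~\ref{lem:weight}, it is enough to show that $\sqrt{\cE}$ is not invariant under $\Gamma(384)$. Up to a power of $q$, the function $\cE$ is a series $1+q^a+\cdots$ in $\Z[[q]]$. Its square root $1+\frac12q^a+\cdots$ has rational coefficients. If their denominators were bounded, Gauss's lemma would make them integers, so they are unbounded. But for a modular unit on a congruence subgroup, rational Fourier coefficients have bounded denominators. (Multiply by a power of the discriminant form and apply \cite[Theorem 3.52]{Sh}.)
\end{proof}

\subsection{Sparse Functions}

Kim and Sarnak \cite{KS} proved that the Satake parameters at an unramified prime $p$ of a unitary cuspidal automorphic representation of $\GL_2$ over $\Q$ have absolute value between $p^{-7/64}$ and $p^{7/64}$. The continuous spectrum is tempered. So, on functions of mean zero in $L^2(\Omega)$,
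\begin{equation}\label{eq:KS}
\|T\|\leq\sqrt3\,\big(3^{7/64}+3^{-7/64}\big)<3.49.
\end{equation}

Let $\widehat\Omega=\Omega\times\{0,1\}$, where each of the two \emph{levels} has measure one. Join $((L,p),0)$ to $((L',p),1)$ whenever $[L':L]=3$. This gives a measure-preserving $4$-regular graph. It has no cycles, since a cycle would give one in the Bruhat--Tits tree at $3$. The map $z$ acts on both levels and is an automorphism of the graph. The adjacency operator is
\[ A=\begin{pmatrix}0&T\\T^*&0\end{pmatrix}. \]
For $W\subset\widehat\Omega$, let $E(W)=\frac12\langle A1_W,1_W\rangle$. This is the measure of the set of edges with both ends in $W$.

The next lemma is Kahale's bound \cite{Ka}, adapted to this graph.

\begin{lemma}\label{lem:kahale}
If $|W|$ is less than a suitable absolute constant, then $E(W)\leq1.49\,|W|$.
\end{lemma}

\begin{proof}
Let $s=0.51$, and put $F(v)=s^{\operatorname{dist}(v,W)}$, with $s^\infty=0$. The set of vertices at distance $j$ from $W$ has measure at most $2\min(1,3^j|W|)\leq2(3^j|W|)^{0.6}$. Since $3^{0.6}s<1$, we get $\int F=O(|W|^{0.6})$.

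Consider the operator $B=1+3s^2-sA$. We have $1+3s^2>3.49s$. So by \eqref{eq:KS}, $B$ is nonnegative on functions that have mean zero on each level. On functions that are constant on each level, $B\geq-1$. Hence
\[ \langle BF,F\rangle\geq-\Big(\int F\Big)^2\geq-O(|W|^{1.2}). \]

On the other hand,
\[ \langle BF,F\rangle=(1-s^2)\int F^2+\int_{\text{edges }uv}\big(s^2F(u)^2+s^2F(v)^2-2sF(u)F(v)\big). \]
An edge with $F(u)=F(v)$ contributes $-2s(1-s)F(v)^2$. An edge with $F(v)=sF(u)$ contributes $-(1-s^2)F(v)^2$. Every vertex $v\notin W$ with $F(v)\neq0$ has an edge of the second kind, which cancels its contribution to the first integral. Therefore
\[ \langle BF,F\rangle\leq(1-s^2)|W|-2s(1-s)E(W). \]
The lemma follows because $(1+s)/2s<1.481$.
\end{proof}

We now show that a sparse function which is almost killed by $D$ is almost killed by a polynomial in $Z$.

\begin{lemma}\label{lem:sparse}
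There are a nonzero polynomial $P\in\F_2[Z]$, divisible by $1+Z$, and a constant $\eps_2>0$, both independent of $n$, with the following property. If $j\geq1$ and $\phi:\Omega\to\F_2$ satisfies $j|\phi|\leq\eps_2$, then
\[ |P^j\phi|=O\big(0.99^j\,|\phi|+j\,|D\phi|\big). \]
\end{lemma}

\begin{proof}
Regard $\phi$ as a function on $\widehat\Omega$ by copying it to both levels. Let $\widehat D$ be the operator that equals $A+1+Z$ at vertices of level $0$, and $A+1+Z^{-1}$ at vertices of level $1$. Then $\widehat D\phi$ is $D\phi$ on level $0$ and $Z^{-1}D\phi$ on level $1$.

\emph{Step 1: the polynomial.} Let $C$ be a finite tree whose vertices are assigned levels $0$ and $1$, with adjacent vertices on different levels. The formula for $\widehat D$ defines a square matrix $D_C$ over $\F_2[Z^{\pm1}]$, indexed by the vertices of $C$. If $C$ has $\nu$ vertices of level $0$, then only the identity permutation contributes to the coefficient of $Z^\nu$ in $\det D_C$. So $\det D_C\neq0$.

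Let $P$ be a nonzero polynomial divisible by $1+Z$ and by $\det D_C$ for every $C$ with at most $100$ vertices. For these $C$ there are matrices $D_C'$ over $\F_2[Z^{\pm1}]$ with $D_C'D_C=P\cdot\mathrm{Id}$. Let $d$ bound the absolute values of all exponents that occur in $P$ and in the $D'_C$.

\emph{Step 2: thickening the support.} For $\psi:\widehat\Omega\to\F_2$ put
\[ U_R(\psi)=\{v:\ \psi(z^iv)\neq0\text{ for some }|i|\leq R\}. \]
The measure of a union of $k$ consecutive $z$-translates of a set is a concave function of $k$ that vanishes at $k=0$. Hence
\begin{equation}\label{eq:concave}
|U_{R'}(\psi)|\leq\frac{R'}{R}\,|U_R(\psi)|\qquad(R'\geq R\geq1).
\end{equation}
Fix an integer $R>d$ so large that $\frac R{R-d}\big(0.97+\frac2R\big)\leq0.99$. Put
\[ U=U_R(\phi),\qquad J=U_R(\widehat D\phi),\qquad \delta=|U|/R+|J|. \]
Then $|U|=O(|\phi|)$ and $|J|=O(|D\phi|)$.

\emph{Step 3: $U$ spans few edges.} Suppose that $v\notin U_{R+1}(\phi)\cup J$ has a neighbor $u\in U$. Choose $|i|\leq R$ with $\phi(z^iu)=1$. The function $\widehat D\phi$ vanishes at $z^iv$, and $\phi$ vanishes at $z^iv$ and $z^{i\pm1}v$. So $A\phi(z^iv)=0$ in $\F_2$. Hence $v$ has a second neighbor in $U$.

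By \eqref{eq:concave}, it follows that the vertices outside $U$ with exactly one neighbor in $U$ have measure at most $\delta$. Let $U^+$ be the set of vertices outside $U$ with at least two neighbors in $U$. Let $E^+$ be the measure of the set of edges from $U$ to $U^+$. Then
\[ E^+\geq4|U|-2E(U)-\delta,\qquad |U^+|\leq E^+/2\leq 2|U|. \]
If $|\phi|$ is small, Lemma~\ref{lem:kahale} applies to $U\cup U^+$ and gives $E(U)+E^+\leq1.49(|U|+E^+/2)$. Combining these inequalities, we get $0.49E(U)\leq0.47|U|+0.255\,\delta$. So
\begin{equation}\label{eq:few}
E(U)\leq0.96|U|+\delta.
\end{equation}

\emph{Step 4: small components.} Let $U'$ be the union of those components of the graph induced on $U$ that have more than $100$ vertices. We claim that $E(U')\geq0.99|U'|$. For the finite components, this holds because a tree with $k$ vertices has $k-1$ edges. In the infinite components, deleting all leaves removes equal measures of vertices and edges. After this is repeated countably often, every remaining vertex has degree at least two. So the infinite components have edge measure at least equal to their vertex measure, and the claim holds. With \eqref{eq:few}, it gives
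\[ |U'|\leq0.97|U|+2\delta. \]

Let $C$ be a component of $U$ that has at most $100$ vertices and misses $J$. If $u\notin C$ is adjacent to $C$, then $u\notin U$, so $\phi(z^iu)=0$ for $|i|\leq R$. Consider the sequence of vectors $y(i)=(\phi(z^iv))_{v\in C}$, on which $Z$ acts as the shift. It satisfies $(D_Cy)(i)=0$ for $|i|\leq R$. Applying $D_C'$, we find that
\[ (P\phi)(z^iv)=0\qquad\text{for }|i|\leq R-d \]
and all $v\in C$. The same conclusion is immediate for $v\notin U$. Therefore
\[ |U_{R-d}(P\phi)|\leq|U'|+100|J|\leq(0.97+2/R)|U|+102|J|. \]
By \eqref{eq:concave} and the choice of $R$,
\begin{equation}\label{eq:step}
|U_R(P\phi)|\leq0.99\,|U_R(\phi)|+O(|D\phi|).
\end{equation}

\emph{Step 5: iteration.} The polynomial $P^i\in\F_2[Z]$ has at most $di+1$ monomials, and it commutes with $D$. So $|P^i\phi|\leq(di+1)|\phi|$ and $|DP^i\phi|\leq(di+1)|D\phi|$. If $\eps_2$ is small enough, we may apply \eqref{eq:step} to $\phi,P\phi,\dots,P^{j-1}\phi$ in turn. Summing the resulting geometric series proves the lemma.
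\end{proof}

\subsection{From Functions to Cocycles}

If $Du$ is a square, then $D$ kills a cocycle of $u$ only up to a coboundary. We remove most of this coboundary by using the mixing of the $G$-action.

\begin{prop}\label{prop:contract}
There are a nonzero polynomial $P_1\in\F_2[Z]$, divisible by $1+Z$, and a constant $\eps_3>0$, both independent of $n$, with the following property. Let $u$ be a modular unit for $\Gamma_1(m)$ such that $Du$ is the square of such a unit. If $\|u\|<\eps\leq\eps_3$, then $\|P_1u\|<\eps$.
\end{prop}

Here $P_1u$ is defined modulo squares, which is enough to define its weight.

\begin{proof}
Let $j$ be a large integer, to be fixed at the end, and put $\ell=j^3$. The implied constants below do not depend on $j$. We take $\eps_3$ small in terms of $j$, so that the hypothesis of Lemma~\ref{lem:sparse} holds each time we use it.

Choose a root $r$ of $u$ whose cocycle satisfies $|c_g|<\eps$ for $g\in\cS$. If $Du=v^2$, then $Dr=(-1)^fv$ for some $f:\Omega\to\F_2$. The root $v$ has zero cocycle, so
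\begin{equation}\label{eq:cob}
Dc_g=gf+f\qquad(g\in G).
\end{equation}
By \eqref{eq:poincare}, after replacing $f$ by $f+1$ if necessary, we have $|f|=O(\eps)$. We will find a sparse function $h$ such that $Dh$ is close to $P^jf$.

\emph{Step 1: cutting off.} Join each $x\in\Omega$ to $zx$ and to the four points that occur in the sum $T\phi(x)$. This graph on $\Omega$ has degree at most $10$. Let $B_t$ be the set of points within distance $t$ of $\supp f$, so that $|B_t|\leq11^t|f|$.

For $\phi:\Omega\to\F_2$ and an integer $t\geq1$, let $|\phi|_t$ be the measure of the part of $\supp\phi$ in $B_{t+1}\setminus B_{t-1}$. Then
\begin{equation}\label{eq:cut}
\sum_t|\phi|_t\leq2|\phi|,\qquad \big|D(1_{B_t}\phi)+1_{B_t}D\phi\big|\leq5|\phi|_t.
\end{equation}
The second inequality holds because the two functions can differ only at points joined to $\supp\phi$ by an edge with exactly one end in $B_t$. Note also that $P^j\phi(x)$ depends only on the values of $\phi$ within distance $O(j)$ of $x$.

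\emph{Step 2: moving $f$ away from itself.} For every $k\geq1$,
\[ \langle\cM^k1_{\supp f},1_{B_\ell}\rangle\leq|f||B_\ell|+\sigma^k\sqrt{|f||B_\ell|}\leq11^\ell|f|\big(|f|+\sigma^k\big). \]
For a suitable $k=O(\ell)$, and for $\eps_3$ small, the right side is at most $2^{-\ell}\eps$. So there is a product $g_0$ of $k$ elements of $\cS$ with
\begin{equation}\label{eq:far}
|1_{B_\ell}\cdot g_0f|\leq2^{-\ell}\eps.
\end{equation}
Put $y=c_{g_0}$. The cocycle identity gives $|y|=O(\ell\eps)$, and \eqref{eq:cob} gives $Dy=f+g_0f$.

\emph{Step 3: choosing the cut.} By \eqref{eq:cut} there are $t_1\in[1,\ell/3]$ and $t_2\in[2\ell/3,\ell]$ with $|y|_{t_1}+|y|_{t_2}=O(\eps)$. Let $y^\circ=1_{B_{t_2}\setminus B_{t_1}}y$. The function $f$ vanishes outside $B_{t_1}$, so \eqref{eq:cut} and \eqref{eq:far} give $|Dy^\circ|=O(\eps)$. By Lemma~\ref{lem:sparse},
\[ |P^jy^\circ|=O(0.99^j\ell\eps+j\eps)=O(j\eps). \]

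For large $j$ we have $|P^jy|_t=|P^jy^\circ|_t$ whenever $0.4\ell\leq t\leq0.6\ell$. So for some $t$ in this range,
\[ |P^jy|_t=O(j\eps/\ell)=O(\eps/j^2). \]
Put $h=1_{B_t}P^jy$. Then $|h|=O(j\ell\eps)=O(j^4\eps)$.

By \eqref{eq:cut}, $Dh$ agrees with $1_{B_t}P^j(f+g_0f)$ outside a set of measure $O(\eps/j^2)$. For large $j$ the function $P^jf$ is supported in $B_t$, and \eqref{eq:far} gives $|1_{B_t}P^jg_0f|=O(j2^{-\ell}\eps)$. Hence
\begin{equation}\label{eq:h}
|Dh+P^jf|=O(\eps/j^2).
\end{equation}

\emph{Step 4: the new root.} The root $(-1)^hP^jr$ of $P^ju$ has cocycle $c'_g=P^jc_g+gh+h$. For $g\in\cS$ we have $|c_g'|=O(j^4\eps)$. By \eqref{eq:cob} and \eqref{eq:h},
\[ |Dc'_g|=|(g+1)(P^jf+Dh)|=O(\eps/j^2). \]
A second application of Lemma~\ref{lem:sparse} gives
\[ |P^jc'_g|=O\big(0.99^jj^4\eps+\eps/j\big)\qquad(g\in\cS). \]
Fix $j$ so large that the right side is at most $\eps/2$. The functions $P^jc_g'$ form the cocycle of a root of $P^j(P^ju)$. So we may take $P_1=P^{2j}$.
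\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}

\begin{proof}
The order of $Z$ on $V$ is a power of $2$, so $1+Z$ is nilpotent on $V$. Write $P_1=(1+Z)^\nu P_2$ with $P_2(1)=1$. Then $\nu\geq1$ is an absolute constant, $P_1$ is nilpotent on $V$, and $P_2$ is invertible on $V$.

Let $\eps=\min(\eps_3,2^{-\nu}\eps_1)$, and suppose that $\|u_e\|<\eps$ for some $e\neq0$. Let $e'$ be the last nonzero term of the sequence $e,P_1e,P_1^2e,\dots$. Repeated use of Proposition~\ref{prop:contract} gives $\|u_{e'}\|<\eps$. Also $(1+Z)^\nu e'=0$.

Let $e''$ be the last nonzero term of the sequence $e',(1+Z)e',\dots$. It is reached in fewer than $\nu$ steps, and each step at most doubles the weight. So $\|u_{e''}\|<2^\nu\eps\leq\eps_1$. But $Ze''=e''$, which contradicts Lemma~\ref{lem:invariant}. Hence $\|u_e\|\geq\eps$ for every nonzero $e\in V$.

The quotient $\Gamma_1(m)/\Lambda_n$ is an elementary abelian $2$-group. Each of its characters is given by the action on some $\sqrt{u_e}$. Decompose $L^2(\Lambda_n\backslash\HH)$ according to these characters. For the trivial character, Selberg's theorem gives the bound $3/16$ on functions of mean zero. For every other character, Lemma~\ref{lem:weight} bounds the spectrum below by an absolute positive multiple of $\eps$.
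\end{proof}

\section{Examples}

Lemma~\ref{lem:recurrence} shows that $w_{N-j}=w_j$, so the curves are easy to write down for small $N$. In every case $w_2=\xi+\kappa/\xi-\kappa$, and the complete structure has $\kappa=1$.

\subsection{The manifold $M_4$}
Here $w_3=\xi$, and \eqref{eq:rec} with $j=2$ becomes $(w_2-1)(w_2+\kappa)=0$. Since $w_2\neq1$, the canonical component is given by $\kappa=-\xi^2$. With $d=1/(1-\xi)$, formula \eqref{eq:bc} reads
\[ b=(2d-1)(d-1),\qquad c=b/d. \]
This is the classical parametrization of elliptic curves with a point of order $8$ \cite{Ku}. The two discrete faithful characters are at $\xi=\pm i$.

\subsection{The manifold $M_5$}
Here $w_3=w_2$, so $2w_2=1+\xi-\kappa+\kappa/w_2$. At $\kappa=1$ this becomes
\[ (\xi-1)(\xi^3-2\xi^2+2\xi-2)=0. \]
The complete structure therefore gives a point of $\cX_1(10)$ over the cubic field of discriminant $-44$.

\section{Injectivity Radius, Expansion, and Gonality}

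\begin{proof}[Proof of Theorem~\ref{thm:radius}]
By Theorem~\ref{thm:modular} and Proposition~\ref{prop:SL2}, each of the two curves is the compactification of $\Lambda\backslash\HH$ for a finite index subgroup $\Lambda\leq\Gamma_1(2N)$. Both have genus at least two, since $\cX_1(2N)$ does for $N\geq8$. Apply Lemma~\ref{lem:compact}(2) with $n=2N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expander}]
The genus of $\cX_1(2N)$ tends to infinity with $N$, and the genus of $X_0(M_N)$ is at least as large. The bound for $Y_0(M_N)$ follows from Theorem~\ref{thm:modular}, Selberg's theorem and Lemma~\ref{lem:compact}(1).

Now let $N=2^k$ with $k\geq4$, and put $n=2N$. Since $3\nmid N$, we have $v_j=w_j$ for all $j$. On $E_{b,c}$ the coordinate $x$ is an affine function of $\wp$. The function $\omega=2y+(1-c)x-b$ is proportional to $\wp'$. By Lemma~\ref{lem:recurrence} and \eqref{eq:xikappa},
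\[ \kappa=-\frac{\omega(3Q)}{\omega(Q)},\qquad w_j=\frac{x(2jQ)-x(3Q)}{x(2jQ)-x(Q)}. \]
Pull these functions back to $\cY_1(m)$ by setting $Q=2np$. Then \eqref{eq:wp} gives
\[ \kappa=-\frac{k_6k_1^4}{k_2k_3^4},\qquad w_j=\frac{k_{2j+3}k_{2j-3}k_1^2}{k_{2j+1}k_{2j-1}k_3^2},\qquad 1-w_j=\frac{k_2k_4k_{2j}^2}{k_{2j+1}k_{2j-1}k_3^2}. \]

Modulo squares of units for $\Gamma_1(m)$, each of these is some $u_e$ with $e\in V$. So the group $\Lambda$ of Proposition~\ref{prop:SL2} contains $\Lambda_n$. By Lemma~\ref{lem:compact}(1),
\[ \lambda_1(X_0(M_N))\geq\lambda_1(\Lambda\backslash\HH)\geq\lambda_1(\Lambda_n\backslash\HH), \]
and Theorem~\ref{thm:gap} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gonality}]
By the inequality of Li and Yau \cite{LY}, a compact hyperbolic surface of genus $g$ has gonality at least $\frac12\lambda_1(g-1)$. Combine this with Theorem~\ref{thm:expander}. (For modular curves this argument is Abramovich's \cite{Ab}.)
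\end{proof}

Our construction reaches only even levels. We have proved expansion for $X_0(M_N)$ only when $N$ is a power of $2$. The construction also says nothing about knots in $S^3$. This leaves the following questions.

\medskip
\noindent{\bf Question:} {\em (1) Is $\cX_1(n)$ a canonical component for every odd $n$? Is there any curve over $\overline\Q$ that is not birational to a canonical component?}

\medskip
\noindent{\em (2) Can the canonical components of a sequence of hyperbolic knot complements in $S^3$ form an expander family, or have unbounded injectivity radius?}

\end{document}
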